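\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{defi}[theor]{Definition}

\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Supp}{\mathrm{Supp}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\begin{center}
{\Large The linear symmetries of immanants}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the linear maps which preserve an immanant of order $n\geq 5$. Except for the determinant and the permanent, they are generated by scalings of rows and columns, conjugations by permutation matrices and transposition. This settles the case of self-conjugate partitions, which was left open in work of Duffner, Coelho and Ye. For $n\geq 8$ we also solve the problem, in any characteristic, for every class function of $S_n$ which is non-zero on some permutation having both a fixed point and a cycle of length at least 3.
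\end{abstract}

\section{Introduction}

Let $K$ be an algebraically closed field and let $\chi:S_n\to K$ be a class function. For $X=(x_{ij})\in M_n(K)$ put
\[d_\chi(X):=\sum_{\sigma\in S_n}\chi(\sigma)\prod_{i=1}^n x_{i\sigma(i)}.\]
If $K=\C$ and $\chi=\chi^\lambda$ is the irreducible character labeled by $\lambda\vdash n$, then $d_\chi$ is the \emph{immanant} of $\lambda$. We consider the following question.

\smallskip
\noindent\emph{Which linear maps $T:M_n(K)\to M_n(K)$ satisfy $d_\chi(T(X))=d_\chi(X)$ for all $X$?}
\smallskip

Such maps are called \emph{preservers} of $d_\chi$. They were found by Frobenius \cite{fr} for the determinant and by Marcus and May \cite{mm} for the permanent. The following maps are preservers for every $\chi$.

\begin{defi}[Standard map]
A linear map is \emph{standard} if it has one of the forms
\[X\mapsto D_1PXP^{-1}D_2,\qquad X\mapsto D_1PX^{\mathsf T}P^{-1}D_2,\]
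where $P$ is a permutation matrix and $D_1,D_2$ are diagonal with $\det(D_1D_2)=1$.
\end{defi}

Duffner \cite{du} proved that, for $n\geq 4$ and $\chi^\lambda$ non-linear, a preserver permutes rows and columns, possibly transposes, and multiplies the entries by scalars $c_{ij}$. Coelho \cite{co} determined the permutations which occur. The $c_{ij}$ are subject to one equation for each $\sigma$ with $\chi^\lambda(\sigma)\neq 0$, so the answer depends on the zeros of $\chi^\lambda$.

Ye \cite{ye} showed that all preservers are standard if $n\geq 5$ and $\lambda\neq(n),(1^n)$ is not self-conjugate. When $\lambda$ is self-conjugate, $\chi^\lambda$ vanishes on all odd permutations and the corresponding equations are lost. In this case Ye determined the identity component of the group of preservers, for $n\geq 6$ and $\lambda\neq(4,1,1,1)$. To our knowledge the full group has remained unknown. Our first result determines it.

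\begin{theor}\label{t1}
Let $K=\C$ and $n\geq 5$, and let $\lambda\vdash n$ be different from $(n)$ and $(1^n)$. A linear map preserves the immanant of $\lambda$ if and only if it is standard.
\end{theor}

The bound on $n$ is sharp. Let $U_t$, for $t\in K^\times$, be the map which multiplies all off-diagonal entries by $t$. The next table gives a non-standard preserver for each non-linear irreducible character with $n\leq 4$.

\begin{center}
\begin{tabular}{|l|l|}
\hline
$\lambda$&non-standard preserver\\
\hline
$(2,1)$&$U_t$, with $t$ a primitive third root of unity\\
$(3,1)$, $(2,1,1)$&$U_{-1}$\\
$(2,2)$&permutation of the columns by $(1\,2)(3\,4)$\\
\hline
\end{tabular}
\end{center}

We next allow $\chi$ to be a general class function. Write $m(\sigma)$ for the number of points moved by $\sigma$ and put $\Supp(\chi):=\{\sigma\in S_n:\chi(\sigma)\neq 0\}$.

\begin{defi}[Admissible function]
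A class function $\chi$ is \emph{admissible} if one of the following holds:
\begin{enumerate}[(i)]
\item some element of $\Supp(\chi)$ has both a fixed point and a cycle of length at least $3$;
\item $n=5$ and $\Supp(\chi)$ contains the classes $(1^5)$, $(2,2,1)$ and $(5)$.
\end{enumerate}
\end{defi}

Condition (ii) is only needed for the character $\chi^{(3,1,1)}$.

\begin{defi}[Exceptional function]
A class function $\chi$ is \emph{exceptional} if $\chi(\sigma)=t^{m(\sigma)}\eta(\sigma)$ for all $\sigma$, where $t\in K^\times$ and $\eta$ is constant on each coset of $A_n$.
\end{defi}

In this case $d_\chi=d_\eta\circ U_t$. Over $\C$ the polynomial $d_\eta$ is a linear combination of the determinant and the permanent.

\begin{theor}\label{t2}
Let $K$ have any characteristic, let $n\geq 8$ and let $\chi$ be admissible and not exceptional. The preservers of $d_\chi$ are exactly the maps
\[X\mapsto D_1U_t(PXP^{-1})D_2,\qquad X\mapsto D_1U_t(PX^{\mathsf T}P^{-1})D_2,\]
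where $P$ is a permutation matrix, $D_1,D_2$ are diagonal, $t\in K^\times$ and
\[\det(D_1D_2)\,t^{m(\sigma)}=1\quad\mbox{for all }\sigma\in\Supp(\chi).\]
\end{theor}

The exceptional functions are treated in Corollary \ref{c2}. Some hypothesis on the support is needed. For example, if $\sigma^2=1$ for all $\sigma\in\Supp(\chi)$, then each pair of entries $x_{ij},x_{ji}$ can be multiplied by its own pair of inverse scalars.

\begin{cor}\label{c1}
Let $n\geq 8$ and $\alpha\in K\setminus\{0,1,-1\}$. Let $\chi(\sigma):=\alpha^{k(\sigma)}$, where $k(\sigma)$ is the number of cycles of $\sigma$. Then every preserver of the $\alpha$-permanent $d_\chi$ is standard.
\end{cor}

\section{Notation and basic lemmas}

Permutations are composed from right to left. We write $\chi(\rho)$ for the value of $\chi$ on the class of cycle type $\rho$, listing the parts of $\rho$ in any order. A \emph{cell} is a pair $(i,j)$ with $1\leq i,j\leq n$, and a \emph{line} is a row or a column of cells. For a matrix $c=(c_{ij})$ with entries in $K^\times$ put
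\[c(\sigma):=\prod_{i=1}^n c_{i\sigma(i)}.\]

The support of an admissible function contains a non-identity element with a fixed point. It also contains an element with a cycle of length at least 3. In particular every variable $x_{ij}$ occurs in $d_\chi$.

\begin{lemma}\label{l1}
If $\chi$ is admissible, then every preserver of $d_\chi$ is invertible.
\end{lemma}

\begin{proof}
Let $T$ be a preserver and $T(A)=0$. Then $d_\chi(X+zA)=d_\chi(X)$ for all $X$ and all $z\in K$, so $\sum a_{ij}\,\partial d_\chi/\partial x_{ij}=0$. The derivative $\partial d_\chi/\partial x_{ij}$ is non-zero, and each of its monomials misses exactly row $i$ and column $j$. Hence these derivatives are linearly independent and $A=0$.
\end{proof}

\begin{defi}
Let $N(\chi)$ be the set of $\tau\in S_n$ for which there is a matrix $c$ with entries in $K^\times$ such that
\begin{equation}\label{e1}
\chi(\tau\sigma)=c(\sigma)\chi(\sigma)\quad\mbox{for all }\sigma\in S_n.
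\end{equation}
\end{defi}

Comparing coefficients shows that \eqref{e1} holds if and only if the map $X\mapsto(c_{ij}x_{i\tau(j)})_{i,j}$ preserves $d_\chi$.

\begin{lemma}\label{l2}
If $n\geq 5$, then either $N(\chi)=\{1\}$ or $A_n\subseteq N(\chi)$.
\end{lemma}

\begin{proof}
The functions of the form $\sigma\mapsto c(\sigma)$ are closed under products and under left and right translations. So $N(\chi)$ is a subgroup. If \eqref{e1} holds and $g\in S_n$, then
\[\chi(g\tau g^{-1}\sigma)=\chi(\tau g^{-1}\sigma g)=c(g^{-1}\sigma g)\chi(\sigma).\]
Hence $N(\chi)$ is normal in $S_n$.
\end{proof}

We will use three standard facts about the complex characters $\chi^\lambda$ (see Chapter 2 of \cite{jk}). First, let $h$ be the largest hook length of $\lambda$. By the Murnaghan--Nakayama formula, $\chi^\lambda$ vanishes on every permutation with a cycle of length greater than $h$. As the hook of length $h$ is unique, the same formula gives
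\begin{equation}\label{e2}
\chi^\lambda(h,1^{n-h})=\pm\chi^\mu(1)\neq 0,
\end{equation}
where $\mu$ is obtained from $\lambda$ by deleting its first row and its first column.

Second, the hook characters are the exterior powers of $\chi^{(n-1,1)}$, so
\begin{equation}\label{e3}
\sum_{k=0}^{n-1}\chi^{(n-k,1^k)}(\rho)\,z^k=\frac{1}{1+z}\prod_i\left(1-(-z)^{\rho_i}\right).
\end{equation}

Third, the sum of all transpositions acts on an irreducible module by a scalar $\omega_\lambda$. Therefore
\begin{equation}\label{e4}
\sum_{s\text{ transposition}}\chi^\lambda(\sigma s)=\omega_\lambda\chi^\lambda(\sigma)\quad\mbox{for all }\sigma\in S_n.
\end{equation}

\section{Proof of Theorems \ref{t1} and \ref{t2}}

We deduce the main results from four theorems, which are proved in Sections \ref{s4} to \ref{s7}. The first one solves the equations for the scalars $c_{ij}$ up to a single parameter $t$.

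\begin{theor}\label{tA}
Let $n\geq 5$ and let $\chi$ be admissible. Let $c$ have entries in $K^\times$ and assume that $c(\sigma)$ is constant on $\Supp(\chi)$. Then there are $u_i,v_j,t\in K^\times$ with
\[c_{ii}=u_iv_i,\qquad c_{ij}=tu_iv_j\quad(i\neq j).\]
\end{theor}

The second one extends Duffner's theorem \cite{du} from irreducible characters to admissible functions.

\begin{theor}\label{tB}
Let $n\geq 5$ and let $\chi$ be admissible. Assume that $\chi$ is not a scalar multiple of $\sigma\mapsto\sgn(\sigma)t^{m(\sigma)}$ for any $t\in K^\times$. Then every preserver of $d_\chi$ is the composition of a standard map and a map $X\mapsto(c_{ij}x_{i\tau(j)})_{i,j}$, where $c$ has entries in $K^\times$ and \eqref{e1} holds.
\end{theor}

It remains to control $\tau$ and $t$. For irreducible characters this is done by the next result.

\begin{theor}\label{tC}
Let $n\geq 5$ and let $\lambda\vdash n$ be different from $(n)$ and $(1^n)$. Then:
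\begin{enumerate}[(i)]
\item $\chi^\lambda$ is admissible;
\item the numbers $m(\sigma)$, for $\sigma\in\Supp(\chi^\lambda)$, have greatest common divisor $1$;
\item $\chi^\lambda$ vanishes on some even permutation.
\end{enumerate}
\end{theor}

For general class functions we use the following instead.

\begin{theor}\label{tD}
If $n\geq 8$ and $N(\chi)\neq\{1\}$, then $\chi$ is exceptional.
\end{theor}

\begin{proof}[Proof of Theorem \ref{t1}]
Put $\chi:=\chi^\lambda$. By Theorem \ref{tC}, $\chi$ is admissible and has a zero, so Theorem \ref{tB} applies. It is thus enough to consider a map $X\mapsto(c_{ij}x_{i\tau(j)})$ satisfying \eqref{e1}.

Taking $\sigma=1$ in \eqref{e1} shows that $\chi$ has no zero on $N(\chi)$. By Lemma \ref{l2} and Theorem \ref{tC}(iii) it follows that $\tau=1$. So $c(\sigma)=1$ on $\Supp(\chi)$. With $u_i,v_j,t$ as in Theorem \ref{tA}, this says that
\begin{equation}\label{e5}
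t^{m(\sigma)}\prod_iu_iv_i=1\quad\mbox{for all }\sigma\in\Supp(\chi).
\end{equation}
The identity permutation gives $\prod_i u_iv_i=1$, and then Theorem \ref{tC}(ii) gives $t=1$. Hence the map is standard.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
The listed maps are clearly preservers. Conversely, Theorem \ref{tB} applies because $\chi$ is not exceptional, and $\tau=1$ by Theorem \ref{tD}. Theorem \ref{tA} then gives $u_i,v_j,t$ satisfying \eqref{e5}. So every preserver is in the list.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
We have $\Supp(\chi)=S_n$. The classes $(2^3,1^{n-6})$ and $(6,1^{n-6})$ have the same sign and move the same number of points. The ratio of the values of $\chi$ on them is $\alpha^2\neq1$, so $\chi$ is not exceptional. In Theorem \ref{t2} the values $m(\sigma)=0,2,3$ give $\det(D_1D_2)=t=1$.
\end{proof}

If $\chi\neq 0$ is exceptional, then $U_t$ conjugates the preservers of $d_\chi$ to those of $d_\eta$. If $\eta$ is a multiple of $\sgn$, then $d_\eta$ is a multiple of the determinant. The remaining case is as follows.

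\begin{cor}\label{c2}
Let $n\geq 5$ and let $\eta$ be constant on each coset of $A_n$, but not a multiple of $\sgn$. Then every preserver of $d_\eta$ has the form $X\mapsto M_1XM_2$ or $X\mapsto M_1X^{\mathsf T}M_2$, with $M_1,M_2$ invertible monomial matrices.
\end{cor}

\begin{proof}
Each coset of $A_n$ contains elements with $m(\sigma)=4$ and elements with $m(\sigma)=5$. Each also contains a 3-cycle or a 4-cycle. So $\eta$ satisfies the hypotheses of Theorem \ref{tB}.

Let $Z$ be a coset contained in $\Supp(\eta)$. By \eqref{e1}, $c(\sigma)$ is constant on $Z$. Apply Theorem \ref{tA} to the indicator function of $Z$. Then $t^4=t^5$, so $c_{ij}=u_iv_j$ for all $i,j$.
\end{proof}

\section{Proof of Theorem \ref{tA}}\label{s4}

After dividing row $i$ of $c$ by $c_{ii}$ we may assume that all diagonal entries are 1. In this section we write the group $K^\times$ additively. Thus $c_{ii}=0$, and we have to find $\gamma$ and $b_1,\ldots,b_n$ with
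\[c_{ij}=\gamma+b_j-b_i\quad(i\neq j).\]
We consider separately the two conditions in the definition of admissibility.

\begin{enumerate}[\bf 1)]
\item
Assume that (i) holds. For any distinct $i,j,j',l$ there is $\sigma\in\Supp(\chi)$ with $\sigma(i)=j$, $\sigma(j)=l$ and $\sigma(j')=j'$. Comparing $\sigma$ with its conjugate by $(j\,j')$ gives
\[c_{ij}-c_{ij'}=c_{j'l}-c_{jl}.\]
There are at least three indices outside $\{j,j'\}$. So both sides equal an element $B(j,j')$ which depends on neither $i$ nor $l$.

We have $B(j,j')=-B(j',j)$. For distinct $j,j',j''$, a choice of $i$ different from all three shows that $B(j,j')+B(j',j'')=B(j,j'')$. Hence $B(j,j')=b_j-b_{j'}$ for suitable $b_1,\ldots,b_n$.

It follows that $c_{ij}-b_j+b_i$ is constant on the off-diagonal cells of each row and on those of each column. It is therefore constant on all off-diagonal cells.

\item
Assume that (ii) holds. Since $1\in\Supp(\chi)$, we have $c(\sigma)=0$ for all double transpositions and all 5-cycles in $S_5$. Put $s_{ij}:=c_{ij}+c_{ji}$. If $i,j,k,l,r$ are distinct, then $s_{ij}=-s_{lr}=s_{ik}$. So all $s_{ij}$ with $i\neq j$ have a common value $s$, and $2s=0$. A 5-cycle and its inverse give $5s=0$. Hence $c_{ji}=-c_{ij}$.

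Now put $y_{ijk}:=c_{ij}+c_{jk}+c_{ki}$ for distinct $i,j,k$. Comparing the cycles $(r\,k\,i\,j\,l)$ and $(r\,k\,j\,i\,l)$ gives
\[y_{ijk}+y_{ijl}=0.\]
For fixed $i,j$ there are three choices of the last index. So $y_{ijk}$ does not depend on $k$, and $2y_{ijk}=0$. As $y_{ijk}=y_{jki}=-y_{jik}$, all $y_{ijk}$ have a common value $y$.

The cycle $(1\,2\,3\,4\,5)$ gives $0=y_{123}+y_{134}+y_{145}=3y$. Hence $y=0$ and $c_{ij}=c_{1j}-c_{1i}$.\hfill$\square$
\end{enumerate}

\section{Proof of Theorem \ref{tB}}\label{s5}

We first show that no infinitesimal row operation annihilates $d_\chi$.

\begin{lemma}\label{l3}
Let $\chi$ be as in Theorem \ref{tB}. If $i\neq k$ and
\[\sum_{j=1}^na_jx_{kj}\frac{\partial d_\chi}{\partial x_{ij}}=0,\]
then $a_1=\ldots=a_n=0$.
\end{lemma}

\begin{proof}
We may assume that $i=1$ and $k=2$. Comparing coefficients gives
\[a_{\sigma(1)}\chi(\sigma)+a_{\sigma(2)}\chi(\sigma\cdot(1\,2))=0\quad\mbox{for all }\sigma\in S_n.\]
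Choose $\sigma$ fixing one or both of the points $1,2$. For all $j\geq 3$, all $v\geq 2$ and all partitions $\rho$ of the appropriate size we obtain
\begin{eqnarray}
a_1\chi(1,v,\rho)+a_j\chi(v+1,\rho)&=&0,\label{e6}\\
a_j\chi(1,v,\rho)+a_2\chi(v+1,\rho)&=&0,\label{e7}\\
a_1\chi(1,1,\rho)+a_2\chi(2,\rho)&=&0.\label{e8}
\end{eqnarray}
By admissibility, some value $\chi(1,v,\rho)$ and some value $\chi(v+1,\rho)$ with $v\geq 2$ are non-zero. So $a_3=\ldots=a_n$ by \eqref{e6}. If this common value is 0, then \eqref{e6} and \eqref{e7} give $a_1=a_2=0$.

Otherwise we may scale it to be 1. Then \eqref{e6} and \eqref{e7} give $a_1a_2=1$, and so
\[\chi(v+1,\rho)=-a_1\chi(1,v,\rho),\qquad\chi(2,\rho)=-a_1^2\chi(1,1,\rho).\]
By induction on $m(\sigma)$ we get $\chi(\sigma)=\chi(1)\,\sgn(\sigma)\,a_1^{m(\sigma)}$. This contradicts the hypothesis on $\chi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tB}]
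By Lemma \ref{l1} the preservers form a closed subgroup $G$ of $\mathrm{GL}(M_n(K))$. Its identity component $G^\circ$ contains the torus $H$ of maps $X\mapsto D_1XD_2$, with $D_1,D_2$ diagonal and $\det(D_1D_2)=1$.

Let $\varepsilon_i$ and $\delta_j$ be the diagonal coordinates of $D_1$ and $D_2$, regarded as characters and written additively. The matrix unit in cell $(i,j)$ has weight $\varepsilon_i+\delta_j$. The only relations among the $\varepsilon_i$ and $\delta_j$ are the multiples of $\sum\varepsilon_i+\sum\delta_j=0$. In particular no non-trivial relation has coefficient sum 0. The proof has three steps.

\begin{enumerate}[\bf 1)]
\item
\emph{Every element of $G$ permutes the matrix units up to scalars.}

Regard the Lie algebra of $G$ as a space of linear combinations of the derivations $x_{kl}\,\partial/\partial x_{ij}$. It annihilates $d_\chi$ and is the sum of its $H$-weight spaces. A weight vector of non-zero weight has one of three forms.

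It may be a multiple of a single $x_{kl}\,\partial/\partial x_{ij}$ with $k\neq i$ and $l\neq j$. Such a derivation does not annihilate $d_\chi$, because $x_{ij}$ occurs in $d_\chi$. It may be a row operation, which is excluded by Lemma \ref{l3}. Or it may be the analogous column operation, which is excluded in the same way since $d_\chi(X^{\mathsf T})=d_\chi(X)$.

So $H$ acts trivially on the Lie algebra of $G$. The Lie algebra of the centralizer of a torus is the fixed space of that torus (Section 18.4 of \cite{hu}). Hence $G^\circ$ centralizes $H$. The matrix units have distinct $H$-weights, so $G^\circ$ acts on the unit in cell $a$ by a character $w_a$, and the $w_a$ are distinct. As $G$ normalizes $G^\circ$, it permutes the corresponding weight spaces.

\item
\emph{The induced permutation of the cells maps lines to lines.}

Call two distinct cells $a,b$ \emph{linked} if $x_ax_b$ divides a monomial of $d_\chi$, or if $w_a+w_b=w_{a'}+w_{b'}$ for some pair of distinct cells $\{a',b'\}\neq\{a,b\}$. The group $G$ preserves this relation.

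Two cells in a line are not linked. Indeed they never occur in the same monomial, and the sum of their $H$-weights determines them. On the other hand, for distinct $i,j,k,l$ the following pairs are linked:
\begin{itemize}
\item $(i,i)$ and $(j,k)$, since $\Supp(\chi)$ contains a non-identity element with a fixed point;
\item $(i,j)$ and $(j,k)$, since $\Supp(\chi)$ contains an element with a cycle of length at least 3;
\item $(i,j)$ and $(k,l)$, since Theorem \ref{tA}, applied to the elements of $G^\circ$, gives $w_{(i,j)}+w_{(k,l)}=w_{(i,l)}+w_{(k,j)}$.
\end{itemize}
Thus an unlinked pair is contained in a line, or is of the form $\{(i,j),(j,i)\}$, or consists of two diagonal cells.

Let $\mathcal Q$ be the family of all sets of $n$ pairwise unlinked cells. It contains all lines. Assume that $Q\in\mathcal Q$ contains a cell $(i,j)$ with $i\neq j$. Every other cell of $Q$ lies in row $i$, lies in column $j$, or equals $(j,i)$.

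If $(j,i)\in Q$, then $Q\subseteq\{i,j\}\times\{i,j\}$, which is impossible as $n\geq 5$. If $Q$ contains cells $(i,l)$ and $(k,j)$ different from $(i,j)$, then both must be diagonal, and we reach the same contradiction. So $Q$ is a line.

Hence $\mathcal Q$ consists of the lines and possibly the diagonal. The lines are exactly the members of $\mathcal Q$ which are disjoint from some other member. Therefore $G$ permutes them.

\item
Two distinct lines are disjoint exactly when both are rows or both are columns. So an element of $G$ either preserves the set of rows or exchanges it with the set of columns. After composing it with a standard map we may assume that it maps each row to itself. It then has the form $X\mapsto(c_{ij}x_{i\tau(j)})$, and \eqref{e1} holds because it is a preserver.\qedhere
\end{enumerate}
\end{proof}

\section{Proof of Theorem \ref{tC}}\label{s6}

Put $\chi:=\chi^\lambda$. Lee \cite{le} uses class sum identities such as \eqref{e4} to show that an irreducible character cannot vanish on certain sets of classes of small support. The hook case below is of this kind. For the other partitions we apply \eqref{e4} to a cycle which is one longer than the largest hook.

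We prove (i) and (ii) in two cases.

\begin{enumerate}[\bf 1)]
\item
Assume that $\lambda$ is not a hook, and let $h$ be its largest hook length. Then $3\leq h<n$, so $\chi$ is admissible by \eqref{e2}.

Let $\sigma$ be an $(h+1)$-cycle. Then $\chi(\sigma)=0$, so the right-hand side of \eqref{e4} is 0. If the transposition $s$ moves a point outside this cycle, then $\sigma s$ has a cycle of length greater than $h$, and $\chi(\sigma s)=0$.

Every other transposition cuts the cycle in two. Exactly $h+1$ of them give the cycle type $(h,1^{n-h})$, and by \eqref{e2} their total contribution is non-zero. So $\chi(\sigma s)\neq0$ for some $s$ which cuts $\sigma$ into two cycles of length at least 2. Thus $m$ takes both values $h$ and $h+1$ on $\Supp(\chi)$, which proves (ii).

\item
Assume that $\lambda=(n-k,1^k)$ with $1\leq k\leq n-2$. By \eqref{e3},
\[\chi(3,1^{n-3})=\binom{n-4}{k}+\binom{n-4}{k-3}.\]
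This is positive unless $\lambda=(3,1,1)$. For that partition it is 0, and \eqref{e3} gives $\chi(2,2,1)=-2$ and $\chi(5)=1$. In either case $\chi$ is admissible, and $m$ takes the value 3 or 5 on $\Supp(\chi)$.

For a transposition $\sigma$, equation \eqref{e4} reads
\[\chi(1^n)+2(n-2)\chi(3,1^{n-3})+\binom{n-2}{2}\chi(2^2,1^{n-4})=\omega_\lambda\chi(2,1^{n-2}).\]
The sum of the first two terms is positive, so $\chi(2^2,1^{n-4})$ and $\chi(2,1^{n-2})$ are not both 0. Hence $m$ also takes the value 2 or 4 on $\Supp(\chi)$, which proves (ii).
\end{enumerate}

Part (iii) is known. Let $\theta$ be an irreducible constituent of the restriction of $\chi$ to $A_n$. It is non-trivial, and hence non-linear since $n\geq 5$. By Burnside's theorem (Theorem 3.15 of \cite{is}) there is $\sigma\in A_n$ with $\theta(\sigma)=0$. The characters $\theta$ and $\chi$ have the same zeros in $A_n$ (Lemma 3.1 of \cite{hmm}), so $\chi(\sigma)=0$.\hfill$\square$

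\section{Proof of Theorem \ref{tD}}\label{s7}

We may assume that $\chi\neq0$. By Lemma \ref{l2} we have $A_n\subseteq N(\chi)$, so $\Supp(\chi)$ is a union of cosets of $A_n$. Let $Z$ be one of these cosets. In the first three steps we write $K^\times$ additively and denote the restriction of $\chi$ to $Z$ by $\psi$. Put $g:=(1\,2\,3)$ and
\[F(\sigma):=\psi(\sigma g)-\psi(\sigma)\quad(\sigma\in Z).\]
The \emph{pattern} of $\sigma$ is the triple $(\sigma(1),\sigma(2),\sigma(3))$, with every entry greater than 3 replaced by $*$.

\begin{enumerate}[\bf 1)]
\item
\emph{$F(\sigma)$ depends only on the pattern of $\sigma$.}

Let $r$ be a double transposition of $\{4,\ldots,n\}$. As $g$ and $r$ move disjoint sets of points, every matrix $c$ satisfies
\[c(\sigma)-c(\sigma g)-c(\sigma r)+c(\sigma gr)=0.\]
By \eqref{e1} the function
\[\Delta(\sigma):=\psi(\sigma)-\psi(\sigma g)-\psi(\sigma r)+\psi(\sigma gr)\]
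is therefore invariant under left multiplication by $A_n$. So it is constant on $Z$. Summing over a coset of $\langle g\rangle$ gives $3\Delta=0$, and summing over a coset of $\langle r\rangle$ gives $2\Delta=0$. Hence $\Delta=0$, that is, $F(\sigma r)=F(\sigma)$.

Since $n-3\geq5$, the elements $r$ generate the alternating group on $\{4,\ldots,n\}$. So $F(\sigma)$ depends only on $(\sigma(1),\sigma(2),\sigma(3))$. It is also invariant under conjugation by permutations of $\{4,\ldots,n\}$, and the claim follows.

\item
\emph{For some $\gamma$, the function $\psi-\gamma m$ is constant on $\{\sigma\in Z:m(\sigma)\geq4\}$.}

One of $(1\,4\,2\,5)(3\,6)$ and $(1\,4\,2\,5)(3\,6)(7\,8)$ lies in $Z$. Both have pattern $(*,*,*)$, and neither changes its cycle type when multiplied on the right by $g$. So $F=0$ on this pattern.

Let $\gamma$ be the value of $F$ on the pattern $(1,*,*)$. The difference $m(\sigma g)-m(\sigma)$ depends only on the pattern. It is 0 for $(*,*,*)$ and 1 for $(1,*,*)$. Replace $\psi$ by $\psi-\gamma m$, and change $F$ accordingly. Then $F$ still depends only on the pattern, and it vanishes on both $(*,*,*)$ and $(1,*,*)$.

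It follows that, for $u,v,w\geq2$ and cycle types in $Z$,
\begin{eqnarray}
\psi(u,v,w,\rho)&=&\psi(u+v+w,\rho),\label{e9}\\
\psi(1,u,v,\rho)&=&\psi(u+v+1,\rho),\label{e10}\\
\psi(1,u+v,\rho)&=&\psi(u+1,v,\rho).\label{e11}
\end{eqnarray}
For \eqref{e9} and \eqref{e10}, place $1,2,3$ in three different cycles of the indicated lengths. For \eqref{e11}, take $\sigma(1)=1$ and place $2$ and $3=\sigma^u(2)$ in a cycle of length $u+v$.

Consider a cycle type with $m\geq5$. If it has a part at least 5, then \eqref{e10} lowers $m$ by 1 without changing $\psi$. If its largest part is 3 or 4, then it has another part at least 2, and \eqref{e11} does the same. Otherwise it has three parts equal to 2, and \eqref{e9} leads to the first case. We can thus reduce to $m=4$. Exactly one of the classes $(4,1^{n-4})$ and $(2^2,1^{n-4})$ lies in $Z$, which proves the claim.

\item
\emph{The modified function $\psi$ is constant on $Z$.}

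Prescribe distinct values $\sigma(1),\sigma(2),\sigma(3)$. They extend to a permutation $\sigma$ with no fixed point in $\{4,\ldots,n\}$. If $\sigma\notin Z$, replace it by $\sigma\cdot(4\,b)$, where $b>4$ and $b\neq\sigma(4),\sigma^{-1}(4)$. This creates no fixed point in $\{4,\ldots,n\}$.

Now $\sigma$ and $\sigma g$ both lie in $Z$ and move at least 5 points, so $F(\sigma)=0$ by Step 2. By Step 1, $F=0$ on all of $Z$. As $\psi$ is invariant under conjugation, it is invariant under right multiplication by every 3-cycle. Hence it is constant.

\item
We return to multiplicative notation. We have found $t\in K^\times$ such that $\eta(\sigma):=t^{-m(\sigma)}\chi(\sigma)$ is constant on $Z$.

Let $\tau\in A_n$. The function $\sigma\mapsto t^{m(\sigma)-m(\tau\sigma)}$ is of the form $c(\sigma)$, so $\tau\in N(\eta)$. Choose $c$ with $\eta(\tau\sigma)=c(\sigma)\eta(\sigma)$ for all $\sigma$. Then $c(\sigma)=1$ on $Z$.

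Theorem \ref{tA}, applied to the indicator function of $Z$, gives $\kappa,z\in K^\times$ with $c(\sigma)=\kappa z^{m(\sigma)}$ for all $\sigma\in S_n$. Since $m$ takes the values 4 and 5 on $Z$, we have $z=\kappa=1$. So $\eta$ is constant on both cosets of $A_n$, and $\chi$ is exceptional.\hfill$\square$
\end{enumerate}

\end{document}
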